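\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\supp}{supp}

\title{\sc Global dynamics of cosmologies with many scalar fields, fluids and axions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study flat and open isotropic cosmologies with any number of scalar fields,
positive exponential potential terms, exponentially coupled perfect fluids and
kinetically coupled axions. Each source defines a vector in a Minkowski space.
Using monotonic functions we prove, for all parameter values, that every
expanding solution converges to a scaling solution determined by the longest
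timelike vector in the convex hull of these vectors. If the hull has no timelike
vector, the deceleration parameter tends to $2$. We also obtain convergence
rates, classify the solutions that originate from scaling and kinaton fixed
points, and extend the attractor theorem to asymptotically exponential sources.
Shiu, Tonioni and Tran conjectured that the attractor is the fixed point with
the least deceleration. We prove this for models without axions and for models
with one canonical scalar field, and give a counterexample with two.
\end{abstract}

\section{Introduction}

Exponential scalar field potentials have been studied as dynamical systems since
the work of Halliwell (1987)~\cite{hal} on Friedmann-Lema\^{i}tre-Robertson-Walker
(FLRW) models. Copeland \emph{et al.} (1998)~\cite{clw} included a perfect fluid
and determined the linear stability of the fixed points. Later authors added
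several fields~\cite{lms}, couplings to matter~\cite{ame}, general sums of
exponentials~\cite{cnv,hpvw} and axions~\cite{st,cdp}; see~\cite{go,cot} for
recent studies of particular systems. Most of this work is local.

Global results are fewer. Coley and van den Hoogen (2000)~\cite{cvh} used the
monotonic ratio of matter to curvature to restrict the limit sets of multi-field
models. Alho, Lim and Uggla (2022)~\cite{alu} determined the whole flow for one
field, one exponential and one uncoupled fluid, where the state space is
2-dimensional. In higher dimensions the strongest results that we know of are
due to Shiu, Tonioni and Tran (2023, 2024)~\cite{stt1,stt2}. They proved
convergence to scaling for arbitrary positive multi-exponential potentials, in
terms of the point closest to the origin in the Euclidean convex hull of the
exponents. Their proof allows axions whose couplings are anti-aligned with the
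potential, in which case the axions die out. For certain other arrangements they
derived bounds on the deceleration parameter $q$. For general models with
scalars, axions and fluids they conjectured that the attractor is the physical
fixed point with the smallest $\epsilon=1+q$~\cite{stt2}.

Here we determine the future asymptotics of all these models, allowing in
addition couplings between the fluids and the fields. We assume nothing about
rank, alignment, hyperbolicity or the size of the initial data
(Theorem~\ref{Tfuture}). The attractor turns out to maximize
\begin{equation}\label{principle}
\frac{(2-q)^2}{1-|\Sigma|^2}
\end{equation}
among the scaling fixed points, where $|\Sigma|^2$ is the fraction of the energy
in the kinetic terms of the canonical scalar fields. This is not always the same
as minimizing $q$ (Theorem~\ref{Tconj}). We also treat convergence rates,
including those at bifurcations (Theorem~\ref{Trates}), and the past
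(Theorem~\ref{Tpast}). The global theorems of~\cite{alu} are the case of one
field and two sources. Finally, Theorem~\ref{Tasym} covers asymptotically
exponential potentials, a problem raised in~\cite{alu} and studied for one field
in~\cite{auw}, without any assumption on how fast the slopes converge.

Several ingredients are borrowed. The Lorentzian geometry of the exponents is
familiar from cosmological billiards~\cite{im,dhn}. Our monotonic functions have
the form, a squared momentum divided by an exponential, introduced by Uggla in
ch.~10 of~\cite{we} and developed in~\cite{hu,alu}. Relative entropy is a
classical Lyapunov function for reaction networks and replicator
equations~\cite{hj,hs}, and the arguments about limit sets adapt standard ideas
on chain recurrence~\cite{mst}. The new step is to choose the exponential by a
Lorentzian extremal problem, whose optimality condition is exactly what makes
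the function monotonic.

\section{Dynamical systems formulation and fixed points}

\subsection{Field equations}

Consider a spatially flat FLRW metric with scale factor $a(t)$ and
$H=\dot a/a>0$, in units with $8\pi G=c=1$. The matter consists of $n\geq1$
canonical scalar fields $\varphi\in\mathbb{R}^n$ and $m\geq1$ \emph{sources}
\begin{equation}\label{rho}
\rho_i=c_i\,a^{-3\gamma_i}e^{-\lambda_i\cdot\varphi},\qquad
c_i>0,\quad \gamma_i\in[0,2],\quad \lambda_i\in\mathbb{R}^n .
\end{equation}
The field equations are
\begin{subequations}\label{field}
\begin{align}
3H^2&=\tfrac12|\dot\varphi|^2+\sum_i\rho_i,\\
-2\dot H&=|\dot\varphi|^2+\sum_i\gamma_i\rho_i,\\
\ddot\varphi+3H\dot\varphi&=\sum_i\lambda_i\rho_i .
\end{align}
\end{subequations}

\subsection{Included cases}

Table~\ref{tab} lists sources of the form~\eqref{rho}; they can be combined
freely. By an axion we mean a field $\zeta$ without potential and with kinetic
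energy $\frac12e^{\lambda_i\cdot\varphi}\dot\zeta^2$. Its momentum
$p=a^3e^{\lambda_i\cdot\varphi}\dot\zeta$ is conserved, which gives~\eqref{rho}
with $\gamma_i=2$ and $c_i=p^2/2$.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|}\hline
Source & $\gamma_i$ & $\lambda_i$\\ \hline
Term of the potential $V$ & $0$ & arbitrary\\
Uncoupled fluid, pressure $(\gamma-1)\rho$ & $\gamma$ & $0$\\
Coupled fluid & $\gamma$ & arbitrary\\
Curvature of an open FLRW model & $2/3$ & $0$\\
Axion & $2$ & arbitrary\\ \hline
\end{tabular}
\caption{Examples of sources.}\label{tab}
\end{table}

Diagonal Bianchi models of types I, II and VI$_0$ are included too. The Misner
variables $\sqrt6\beta_\pm$ act as two more scalar fields, and $-\frac12{}^3\!R$
is zero or a sum of positive exponentials with $\gamma_i=2/3$, see~\cite{hu}.

\subsection{The dynamical system}

Let a prime denote the derivative with respect to $N=\ln a$, and set
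\begin{equation}
\Sigma=\frac{\dot\varphi}{\sqrt6H},\qquad \Omega_i=\frac{\rho_i}{3H^2},\qquad
\kappa_i=\frac32(2-\gamma_i)\in[0,3],\qquad b_i=\sqrt{\frac32}\,\lambda_i .
\end{equation}
With $q=-1-H'/H$, equations~\eqref{rho} and~\eqref{field} become
\begin{subequations}\label{sys}
\begin{align}
\Sigma'&=-W\Sigma+\sum_i\Omega_ib_i, &
W&\equiv 2-q=\sum_i\kappa_i\Omega_i,\\
\Omega_i'&=2\left[\ell_i(\Sigma)-W\right]\Omega_i, &
\ell_i(\Sigma)&\equiv\kappa_i-b_i\cdot\Sigma,
\end{align}
\end{subequations}
on the compact state space
\begin{equation}
X=\Big\{x=(\Sigma,\Omega):\ \Omega_i\geq0,\ |\Sigma|^2+\sum_i\Omega_i=1\Big\}.
\end{equation}
We write $\Phi_N$ for the flow. The \emph{support} $\supp x=\{i:\Omega_i>0\}$ is
constant along orbits, and orbits with full support are called \emph{interior}.
An orbit with nonempty support $J$ is an interior orbit of the \emph{submodel}
that only has the sources in $J$. Results on interior orbits therefore also
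describe the boundary. The points with empty support form the sphere
$|\Sigma|=1$ of \emph{kinaton} fixed points.

To each source we assign the vector
\begin{equation}
A_i=(\kappa_i,b_i)\in\mathbb{R}^{1,n},\qquad
\ip{(\kappa,b)}{(\tilde\kappa,\tilde b)}=\kappa\tilde\kappa-b\cdot\tilde b .
\end{equation}
A vector $A$ is timelike if $\ip AA>0$, and its length is then $\sqrt{\ip AA}$.
For $J\subseteq\{1,\dots,m\}$ let $\cC_J$ be the convex hull of $\{A_i:i\in J\}$.
Let $\mu_J$ be the greatest length of a timelike vector in $\cC_J$, with
$\mu_J=0$ if there is none. The subscript $*$ stands for $J=\{1,\dots,m\}$.
Below, $c$ and $C$ denote positive constants that may depend on the orbit.

\subsection{Fixed point analysis}

\begin{lemma}\label{Lmax}
If $\mu_J>0$, exactly one timelike vector $A_J\in\cC_J$ has length $\mu_J$. It
is the only timelike $A\in\cC_J$ such that
\begin{equation}\label{kkt}
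\ip{A_i}{A}\leq\ip AA\qquad\text{for all } i\in J .
\end{equation}
\end{lemma}

\begin{proof}
A maximizer $A$ exists by compactness, and differentiating $\ip AA$ along the
segment from $A$ to $A_i$ gives~\eqref{kkt}. If two timelike vectors
$A,B\in\cC_J$ satisfy~\eqref{kkt}, then $\ip AB\leq\min(\ip AA,\ip BB)$. Both are
future directed, since $\kappa_i\geq0$. The reversed Cauchy-Schwarz inequality
$\ip AB\geq\sqrt{\ip AA\ip BB}$ then shows that they have equal length and are
parallel, so $A=B$.
\end{proof}

For $\mu_J>0$ write $A_J=\kappa_J(1,u_J)$, where $\kappa_J>0$ and $|u_J|<1$, and
put
\begin{equation}\label{WJ}
W_J=\kappa_J(1-|u_J|^2)=\mu_J^2/\kappa_J .
\end{equation}
Condition~\eqref{kkt} then reads $\ell_i(u_J)\leq W_J$ for $i\in J$. Let
$\Theta_J$ be the set of probability vectors $\theta$, supported in $J$, with
$\sum_i\theta_iA_i=A_J$, and define
\begin{equation}
E_J=\{z_\theta:\theta\in\Theta_J\},\qquad
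z_\theta=\left(u_J,\,(1-|u_J|^2)\theta\right)\in X .
\end{equation}
The set $E_J$ is a polytope. It is a single point if the $A_i$ that give equality
in~\eqref{kkt} are affinely independent. We call every fixed point with $q<2$ a
\emph{scaling} fixed point; this includes de Sitter and fluid dominated points.

\begin{lemma}\label{Lfix}
Every point of $E_J$ is a scaling fixed point at which $W=W_J$
and~\eqref{principle} equals $\mu_J^2$. Conversely, a scaling fixed point with
support $J$ has $\mu_J>0$ and belongs to $E_J$.
\end{lemma}

\begin{proof}
Let $\theta\in\Theta_J$. At $z_\theta$ we have $W=W_J$ and $\Sigma'=0$. Since
$\sum\theta_i\ell_i(u_J)=W_J$ and $\ell_i(u_J)\leq W_J$ on $J$, equality holds
whenever $\theta_i>0$. Hence $\Omega'=0$. The value of~\eqref{principle} follows
from~\eqref{WJ}.

Conversely, at a scaling fixed point put $A=\sum\Omega_iA_i/(1-|\Sigma|^2)\in\cC_J$.
Then $\Sigma'=0$ gives $A=\kappa(1,\Sigma)$ with $\kappa=W/(1-|\Sigma|^2)>0$, and
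$\Omega'=0$ gives $\ip{A_i}A=\kappa W=\ip AA$ for $i\in J$. Lemma~\ref{Lmax}
yields $A=A_J$.
\end{proof}

At a fixed point $z$ with support $J$ the linearization is block triangular. Its
eigenvalues are those of the flow on the invariant manifold $\{\supp x=J\}$,
together with
\begin{equation}\label{nu}
\nu_i(z)=2\left[\ell_i(\Sigma)-W\right]\big|_z,\qquad i\notin J .
\end{equation}

\section{Global analysis}

\subsection{Monotonic functions and the future}

\begin{theorem}\label{Tfuture}
{\bf Global future dynamics.}
\begin{enumerate}
\item[(i)] If $\mu_*>0$, every interior orbit converges to a single fixed point
$z_{\theta^\infty}\in E_*$ as $N\to+\infty$. In particular, $\Sigma\to u_*$ and
$q\to2-\mu_*^2/\kappa_*$.
\item[(ii)] The vector $\theta^\infty$ is the unique minimizer of
$\sum_i\theta_i\ln(\theta_i/c_i)$ on $\Theta_*$. Its support $I$ is the union of
the supports of all $\theta\in\Theta_*$.
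\item[(iii)] If $\mu_*=0$, then $q\to2$ on every orbit. If moreover
$0\notin\cC_*$, which holds when all $\gamma_i<2$, every orbit converges to a
kinaton fixed point.
\end{enumerate}
\end{theorem}

\begin{remark}
Since $\mu_J\leq\mu_*$, Lemma~\ref{Lfix} shows that the attractor
maximizes~\eqref{principle}. The condition $0\notin\cC_*$ cannot be omitted
from (iii). For one field and two axions with opposite couplings, $W=0$ and
$\varphi$ oscillates without friction in a $\cosh$ potential.
\end{remark}

\begin{remark}\label{Ralu}
The models of~\cite{alu} have $A_V=(3,\sqrt{3/2}\,\lambda)$ and
$A_{\rm pf}=(\frac32(2-\gamma),0)$, with $0<\gamma<2$. By~\eqref{kkt}, $A_*=A_V$
exactly when $\lambda^2\leq3\gamma$, which gives their attractor $\mathrm{P}$.
Otherwise $A_*$ lies strictly between the two vectors, which gives $\mathrm{S}$.
Their two monotonic functions are constant multiples of $e^{L_\theta}$ below.
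\end{remark}

\begin{proof}
Let $P=\exp\int_0^NW\,dN\propto a^3H$. For any constant $e\in\mathbb{R}^n$,
\eqref{sys} gives
\begin{equation}\label{mom}
\left[P(1-e\cdot\Sigma)\right]'=P\sum_i\ell_i(e)\,\Omega_i .
\end{equation}

\emph{Step 1: the monotonic functions.} Let $\mu_*>0$ and write $u=u_*$. By
Lemma~\ref{Lmax},
\begin{equation}\label{delta}
\delta_i\equiv W_*-\ell_i(u)\geq0\qquad\text{for all } i.
\end{equation}
For $\theta\in\Theta_*$ define
\begin{equation}\label{Ldef}
L_\theta=\ln\frac{(1-u\cdot\Sigma)^2}{1-|u|^2}
+\sum_{\theta_i>0}\theta_i\ln\frac{\theta_i}{\Omega_i},
\end{equation}
with $L_\theta=\infty$ if $\Omega_i=0<\theta_i$ for some $i$. Expanding around
$\Sigma=u$ gives the identity
\begin{equation}\label{Q}
\begin{split}
Q&\equiv(1-u\cdot\Sigma)^2-(1-|u|^2)(1-|\Sigma|^2)\\
&=(1-|u|^2)|\Sigma-u|^2+\left[u\cdot(\Sigma-u)\right]^2 .
\end{split}
\end{equation}
In terms of the probability vector $\omega=\Omega/(1-|\Sigma|^2)$,
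\begin{equation}\label{Lsplit}
L_\theta=\ln\left(1+\frac{Q}{(1-|u|^2)(1-|\Sigma|^2)}\right)
+\sum_{\theta_i>0}\theta_i\ln\frac{\theta_i}{\omega_i}.
\end{equation}
The last sum is a relative entropy, which by Pinsker's inequality is at least
$\frac12(\sum|\theta_i-\omega_i|)^2$. Thus $L_\theta:X\to[0,\infty]$ is
continuous, vanishes only at $z_\theta$, and satisfies
$L_\theta\geq c|x-z_\theta|^2$ near that point.

From~\eqref{mom} with $e=u$, and from $\sum\theta_iA_i=\kappa_*(1,u)$, we get
\begin{align*}
\left[\ln(1-u\cdot\Sigma)\right]'
&=\frac{W_*(1-|\Sigma|^2)-\sum\delta_i\Omega_i}{1-u\cdot\Sigma}-W,\\
\tfrac12\sum\theta_i(\ln\Omega_i)'&=\kappa_*(1-u\cdot\Sigma)-W .
\end{align*}
Subtracting, and using~\eqref{WJ} and~\eqref{Q}, we find that wherever $L_\theta$
is finite
\begin{equation}\label{Lprime}
L_\theta'=-D,\qquad
D\equiv\frac{2\left(\kappa_*Q+\sum_i\delta_i\Omega_i\right)}{1-u\cdot\Sigma}.
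\end{equation}
The function $D$ is continuous on $X$ and independent of $\theta$, and
$D\geq0$ by~\eqref{delta}.

\emph{Step 2: attraction to $E_*$.} Put $L=\min_{\theta\in\Theta_*}L_\theta$. We
claim:
\begin{itemize}
\item[(a)] $L:X\to[0,\infty]$ is continuous and vanishes exactly on $E_*$.
Moreover, $L'=-D$ on the invariant set $\{L<\infty\}$.
\item[(b)] An orbit on which $D=0$ during a time interval is a point of $E_*$.
\item[(c)] For each $\eta\in(0,1]$ there is a $T>0$ such that $L(x)\leq\eta$
implies $L(\Phi_Tx)\leq\eta/2$.
\end{itemize}
The function $L_\theta(x)$ is jointly lower semicontinuous and $\Theta_*$ is
compact, so the minimum is attained and $L$ is lower semicontinuous. As an
infimum of continuous functions, $L$ is also upper semicontinuous. All finite
$L_\theta$ decrease at the same rate, and (a) follows.

In (b) we have $\Sigma=u$, $\Sigma'=0$ and $\sum\delta_i\omega_i=0$. The first
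two relations give $\sum\omega_iA_i=\kappa(1,u)$ with
$\kappa=\sum\omega_i\kappa_i$. The third then reads
$(\kappa_*-\kappa)(1-|u|^2)=0$, so $\omega\in\Theta_*$.

If $L(x)<\infty$, then $\int_0^\infty D\,dN\leq L(x)$ along the orbit of $x$.
Hence $D$ vanishes on its future limit set, which lies in $E_*$ by (b). Thus
$L\circ\Phi_T$ decreases pointwise to zero on the compact set $\{L\leq\eta\}$.
Dini's theorem makes the convergence uniform, which proves (c).

\emph{Step 3: the limit point.} On an interior orbit all $L_\theta$ are finite.
Choose a point $z_{\theta^\infty}\in E_*$ in its future limit set. The monotonic
function $L_{\theta^\infty}$ tends to zero along a sequence of times, and hence
tends to zero. This proves (i).

Every other $L_\theta$ stays bounded, so $\theta_i>0$ implies
$\theta_i^\infty>0$. By~\eqref{Lprime}, $L_\theta-L_{\theta^\infty}$ is constant
along the orbit. Evaluate it at a finite time, using~\eqref{rho} and the fact
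that $\sum\theta_i\gamma_i$ and $\sum\theta_i\lambda_i$ are constant on
$\Theta_*$, and then in the limit $N\to\infty$. The result is
\[
\sum\theta_i\ln\frac{\theta_i}{c_i}-\sum\theta^\infty_i\ln\frac{\theta^\infty_i}{c_i}
=\sum\theta_i\ln\frac{\theta_i}{\theta_i^\infty},
\]
which is positive unless $\theta=\theta^\infty$. This proves (ii).

\emph{Step 4: the case $\mu_*=0$.} The minimax theorem gives
\begin{equation}\label{minimax}
\min_{|e|\leq1}\max_i\ell_i(e)=\max_{(\kappa,b)\in\cC_*}(\kappa-|b|)\leq0 .
\end{equation}
For a minimizing $e$, \eqref{mom} shows that $P(1-e\cdot\Sigma)$ does not
increase. If $\int_0^\infty W\,dN=\infty$, then $e\cdot\Sigma\to1$, so $|e|=1$
and the orbit tends to the kinaton point $\Sigma=e$. Otherwise $W\geq0$ is
integrable and Lipschitz, so $W\to0$. It remains to show:
\begin{itemize}
\item[(d)] If $0\notin\cC_*$ and $W$ is integrable toward the future or the past,
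the orbit converges to a kinaton point in that direction.
\end{itemize}
By separation there are $s\in\mathbb{R}$ and $k\in\mathbb{R}^n$ with
$s\kappa_i+k\cdot b_i\geq1$ for all $i$. Then
$(k\cdot\Sigma)'\geq\sum\Omega_i-(|s|+|k|)W$. Since $\Sigma$ is bounded,
$\sum\Omega_i=1-|\Sigma|^2$ is integrable, and so is $\Sigma'$. Hence $\Sigma$
converges to a unit vector.
\end{proof}

\subsection{Convergence rates and bifurcations}

Let $\mu_*>0$. Call a source \emph{marginal} if it belongs to
$M=\{i\notin I:\delta_i=0\}$. Each marginal source contributes a zero
eigenvalue~\eqref{nu} at the limit point.

\begin{theorem}\label{Trates}
{\bf Rates of approach on interior orbits.}
\begin{enumerate}
\item[(i)] If $M$ is empty, the convergence is exponential in $N$.
\item[(ii)] Otherwise $R=\sum_{i\in M}\Omega_i$ satisfies $c/N\leq R\leq C/N$ for
large $N$, and $\Sigma-u_*=O(1/N)$.
\end{enumerate}
\end{theorem}

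\begin{remark}
Part (ii) extends the center manifold result of~\cite{alu} at $\lambda^2=3\gamma$
to any number of marginal sources.
\end{remark}

\begin{proof}
With $U=(1,\Sigma)$, the system reads $U'=\sum\Omega_iA_i-WU$ and
$\Omega_i'=2(\ip{A_i}U-W)\Omega_i$. Put $\mu=\mu_*$ and $\Gamma=\ip{A_*}U/\mu$,
so that $\Gamma'=\sum\Omega_i\ip{A_*}{A_i}/\mu-W\Gamma$. Let $\Lambda$ be the
boost with $\Lambda A_*=(\mu,0)$. The substitution
\[
A_i\to\Lambda A_i,\qquad U\to\Lambda U/\Gamma,\qquad
\Omega_i\to\Omega_i/\Gamma^2,\qquad dN\to\Gamma\,dN
\]
preserves the equations and the constraint. Since $\Gamma$ lies between positive
constants, it suffices to prove the theorem in the new variables. There
$\Sigma\to0$, $\Omega\to\theta^\infty$, and $\kappa_i=\mu$ for $i\in I\cup M$.

The remaining $\Omega_i$ have $\delta_i>0$ and decay exponentially. Writing
$\mathcal{E}$ for any term that is $O(e^{-cN})$, we obtain
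$W=\mu(1-|\Sigma|^2)+\mathcal{E}$ and
\begin{equation}\label{slow}
(\ln\Omega_i)'=-2b_i\cdot\Sigma+2\mu|\Sigma|^2+\mathcal{E},\qquad i\in I\cup M .
\end{equation}
Let $Y$ be the span of $\{b_i:i\in I\}$, and split
$\sum_{I\cup M}\Omega_ib_i=F+G$ with $F\in Y$ and $G\in Y^\perp$. Then
$G=\sum_M\Omega_ib_i^\perp$, where $b_i^\perp$ is the projection of $b_i$ on
$Y^\perp$. The matrix $B=\sum_I\theta_i^\infty b_ib_i^T$ is positive definite on
$Y$ and zero on $Y^\perp$, and
\begin{equation}\label{osc}
\Sigma'=-\mu\Sigma+F+G+o(|\Sigma|)+\mathcal{E},\qquad
F'=-2B\Sigma+o(|\Sigma|)+\mathcal{E}.
\end{equation}
Consider the linear map $S(\Sigma,F)=(-\mu\Sigma+F,-2B\Sigma)$ on
$\mathbb{R}^n\times Y$. Each of its eigenvalues is $-\mu$ or a root of
$s^2+\mu s+2h$, with $h$ a positive eigenvalue of $B$, and so has negative real
part. If $M$ is empty, then $G=0$ and $(\Sigma,F)$ decays exponentially.
Together with~\eqref{slow} this gives (i).

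If $M$ is not empty, \eqref{slow} gives $R'/R\to0$, hence $\mathcal{E}/R\to0$,
and it shows that the bounded vector $g=G/R$ has $g'\to0$. By~\eqref{osc} and
$Bg=0$, the vector $y=(\Sigma/R-g/\mu,\,F/R)$ obeys $y'=Sy+o(1+|y|)$, so that
$y\to0$. Thus $\Sigma=G/\mu+o(R)$, and~\eqref{slow} yields
\[
(1/R)'=2|g|^2/\mu+o(1).
\]
The vector $g$ lies in the convex hull of $\{b_i^\perp:i\in M\}$, so (ii) follows
if this hull avoids the origin. If it did not, there would be a relation
$\sum_M\eta_ib_i=\sum_I\xi_ib_i$ with $\eta$ a probability vector. Since
$\sum_I\theta_i^\infty b_i=0$, the weights $t\theta_i^\infty-\xi_i$ on $I$ and
$\eta_i$ on $M$ would then, for large $t$, normalize to an element of $\Theta_*$
whose support meets $M$. This contradicts Theorem~\ref{Tfuture}(ii).
\end{proof}

\subsection{The past}

Let $J_0$ be the set of sources for which $A_i$ is not timelike, that is,
$|\lambda_i|^2\geq\frac32(2-\gamma_i)^2$.

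\begin{theorem}\label{Tpast}
{\bf Global past dynamics of non-constant interior orbits.}
\begin{enumerate}
\item[(i)] As $N\to-\infty$, either the orbit converges to a scaling fixed point,
or the average of $q$ over $[N,0]$ tends to $2$. In the second case $\Omega_i$
decays exponentially for every $i\notin J_0$.
\item[(ii)] Let $z$ be a scaling or kinaton fixed point with support $J$. Such
orbits originate from $z$ if and only if $|J|<m$ and $\nu_i(z)>0$ for all
$i\notin J$. They then form an $(m-|J|-1)$-parameter set.
\item[(iii)] If $\mu_{J_0}=0$ and $0\notin\cC_*$, every such orbit originates
from one of the points in (ii).
\end{enumerate}
\end{theorem}

\begin{remark}
The condition $\mu_{J_0}=0$ holds whenever $|J_0|\leq1$, and hence for the models
in Remark~\ref{Ralu}. For these, with $\lambda\geq0$, part (ii) gives one orbit
from the fluid dominated point and one from $\mathrm{P}$ if $3\gamma<\lambda^2<6$.
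It gives 1-parameter sets from $\Sigma=-1$ and, if $\lambda<\sqrt6$, from
$\Sigma=1$. This is the list in~\cite{alu}. Some hypothesis is needed in (iii):
for $V\propto\cosh\lambda\varphi$ with $\lambda^2\geq6$, no fixed point passes
the test in (ii), cf.\ the heteroclinic cycle of Foster~\cite{fos}.
\end{remark}

\begin{proof}
(i) Let $\alpha$ be the past limit set of the orbit $x(N)$. Among the supports of
points of $\alpha$, choose $J$ with the largest $\mu_J$.

Suppose first that $\mu_J>0$. Since $\alpha$ is closed and invariant,
Theorem~\ref{Tfuture} for the submodel $J$ shows that $\alpha$ contains a point
$z_{\bar\theta}\in E_J$. Now put $\delta_i=W_J-\ell_i(u_J)$ for all $i$, and let
$K=\{i:\delta_i\geq0\}\supseteq J$. Lemma~\ref{Lmax} gives $A_K=A_J$. Define
$L_\theta$ and $L$ on all of $X$ as before, but with $u_J$ and $\Theta_K$. If
$y\in\alpha$ and $L(y)<\infty$, then $A_J\in\cC_{\supp y}$. The choice of $J$
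forces $A_{\supp y}=A_J$, and~\eqref{kkt} gives $\supp y\subseteq K$. Property
(c) of the submodel $K$ therefore applies to the points of $\alpha$.

We know that $\liminf L(x(N))=0$ as $N\to-\infty$. If the limit is not zero,
there are $\eta\in(0,1]$ and times $s_k<t_k\to-\infty$ with
\[
L(x(s_k))\to0,\qquad L(x(t_k))=\eta,\qquad L\leq\eta\ \text{ on }[s_k,t_k].
\]
As $E_K$ consists of fixed points, $t_k-s_k\to\infty$. A limit point $y\in\alpha$
of $x(t_k)$ then has $L(y)=\eta$ and $L(\Phi_{-T}y)\leq\eta$ for all $T>0$, which
contradicts (c). Hence $\alpha\subseteq E_K$.

It follows that $(\ln\Omega_i)'\to-2\delta_i$, so $\Omega_i=O(e^{cN})$ whenever
$\delta_i<0$. The derivation of~\eqref{Lprime} did not use the signs of the
$\delta_i$, so it holds with $A_J$ in place of $A_*$ and gives
$L_{\bar\theta}'\leq Ce^{cN}$. Integrating from a sequence of times along which
$x\to z_{\bar\theta}$, we obtain $L_{\bar\theta}\leq Ce^{cN}$. Thus
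$x\to z_{\bar\theta}$, and the convergence is exponential.

Suppose next that $\mu_J=0$. By Theorem~\ref{Tfuture}(iii),
$W\circ\Phi_T\to0$ pointwise on $\alpha$ as $T\to+\infty$. Any weak limit
$\sigma$ of the time averages of $x$ over $[N,0]$, $N\to-\infty$, is an invariant
probability measure on $\alpha$. Dominated convergence gives
$\int W\,d\sigma=\lim_T\int W\circ\Phi_T\,d\sigma=0$. So the average of $W$ tends
to zero, that is, $P=e^{o(|N|)}$. For $i\notin J_0$ we have
$\ell_i(\Sigma)\geq\kappa_i-|b_i|>0$, and integrating~\eqref{sys} gives
$\Omega_i=O(e^{cN})$.

(ii) Assume that $x\to z$ as $N\to-\infty$. We first show that the convergence is
exponential. For scaling points this was just proved. At a kinaton point
$\Sigma=e$ we have $(\ln\Omega_i)'\to2\ell_i(e)$. Since $\Omega_i$ is bounded,
$\ell_i(e)\geq0$, and $\Omega_i=O(e^{cN})$ if $\ell_i(e)>0$. As $P\leq1$ for
$N\leq0$, the right-hand side of~\eqref{mom} is $O(e^{cN})$, while
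$P(1-e\cdot\Sigma)\to0$. Moreover, $P=e^{o(|N|)}$ because $W\to0$. Integration
gives
\begin{equation}\label{small}
\sum_i\Omega_i=1-|\Sigma|^2\leq2(1-e\cdot\Sigma)=O(e^{cN}),
\end{equation}
and then $\Sigma'=O(e^{cN})$ as well.

For $i\notin J$ we have $(\ln\Omega_i)'\to\nu_i(z)$, so exponential decay forces
$\nu_i(z)>0$. If $|J|=m$, then $z=z_\theta\in E_*$. The non-increasing function
$L_\theta\geq0$ would tend to zero in the past, and the orbit would be constant.
The stated conditions are therefore necessary.

Now assume that they hold, and extend~\eqref{sys} to negative $\Omega_i$ on the
constraint surface. Within $\{\supp x=J\}$ the point $z$ is Lyapunov stable, by
Step 1 for the submodel $J$, or trivially if $J$ is empty. Hence the $m-|J|$
numbers $\nu_i(z)$ are the only eigenvalues with positive real part. The local
strong unstable manifold is thus a graph over $(\Omega_i)_{i\notin J}$, and it
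contains the tail of every orbit that converges exponentially to $z$ in the past.
Its part with all $\Omega_i>0$ has dimension $m-|J|$, which gives the count.

(iii) Consider the second case in (i). By~\eqref{minimax} for $J_0$, there is an
$e$ with $|e|\leq1$ and $\ell_i(e)\leq0$ for all $i\in J_0$; take $e=0$ if $J_0$
is empty. Then~\eqref{mom} gives $[P(1-e\cdot\Sigma)]'\leq Ce^{cN}$. If $W$ were
not integrable toward the past, we would have $P\to0$. Integration would again
give~\eqref{small}, which makes $W$ integrable. So $W$ is integrable, and (d)
completes the proof.
\end{proof}

\subsection{Asymptotically exponential sources}

Let the $\rho_i(a,\varphi)$ now be arbitrary positive $C^2$ functions.
Equations~\eqref{field} and~\eqref{sys} remain valid with the variable
coefficients
\[
\gamma_i=-\frac13\frac{\partial\ln\rho_i}{\partial\ln a},\qquad
\lambda_i=-\nabla_\varphi\ln\rho_i .
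\]

\begin{theorem}\label{Tasym}
{\bf Future dynamics with convergent coefficients.}
Suppose that along a solution all $\gamma_i$ and $\lambda_i$ converge as
$N\to+\infty$, with $\lim\gamma_i\in[0,2]$. Define $\mu_*$ and $E_*$ by the
limits.
\begin{enumerate}
\item[(i)] If $\mu_*>0$, the solution approaches $E_*$. In particular,
$\Sigma\to u_*$ and $q\to2-W_*$.
\item[(ii)] If $\mu_*=0$ and all $\lim\gamma_i<2$, it converges to a kinaton
point.
\end{enumerate}
\end{theorem}

\begin{remark}
Take $V=\sum V_j$, where $V_j>0$ and $\nabla\ln V_j$ converges as
$|\varphi|\to\infty$; for $n=1$ the limits at $\pm\infty$ may differ. Add
uncoupled fluids with $\gamma_i(a)\in[0,2]$ convergent as $a\to\infty$. Then $H$
does not increase, and $H\to0$ implies $V\to0$ and $|\varphi|\to\infty$. So on
every expanding solution either $H$ has a positive limit, or the coefficients
converge as the theorem requires.
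\end{remark}

\begin{proof}
(i) Let $\Phi$, $L_\theta$, $L$ and $D$ refer to the limiting system. The
equations for $\Sigma$ and $\ln\Omega_i$ differ from the limiting ones by $o(1)$.
Hence $L_\theta'=-D+o(1)$, and by Gr\"onwall's inequality
\begin{equation}\label{shadow}
\sup_{0\leq s\leq T}|x(N+s)-\Phi_sx(N)|\to0\qquad\text{for each }T>0 .
\end{equation}
Since $L_\theta\geq0$, we get $\int_0^ND=o(N)$. There are therefore times
$N_k\to\infty$ with $\int_{N_k}^{N_k+1}D\to0$. By~\eqref{shadow} and (b), every
limit point of $x(N_k)$ lies in $E_*$, so $L(x(N_k))\to0$.

Fix $\eta\in(0,1]$ and take $T$ from (c). The function $L$ is uniformly
continuous on a neighbourhood of $\{L\leq1\}$. So if $N$ is large and
$L(x(N))\leq\eta$, then~\eqref{shadow} gives $L\leq3\eta/2$ on $[N,N+T]$ and
$L(x(N+T))\leq\eta$. Induction from a large $N_k$ yields $\limsup L\leq3\eta/2$.
Since $\eta$ is arbitrary, $L\to0$.

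(ii) Eventually $W\geq c\sum\Omega_i$. With $e$ from~\eqref{minimax},
equation~\eqref{mom} gives
$(1-e\cdot\Sigma)'\leq W\,[o(1)-(1-e\cdot\Sigma)]$. If $\int^\infty W=\infty$,
then $e\cdot\Sigma\to1$. Otherwise $\sum\Omega_i$ and $\Sigma'$ are integrable.
In both cases $\Sigma$ converges to a unit vector.
\end{proof}

\subsection{The least deceleration conjecture}

We return to constant coefficients and to the conjecture of~\cite{stt2}. We take
a fixed point to be physical if its energy densities are non-negative, that is,
if it belongs to $X$.

\begin{theorem}\label{Tconj}
{\bf The attractor and the smallest $q$.}
Let the sources be potential terms, uncoupled fluids and axions.
\begin{enumerate}
\item[(i)] If there are no axions, or if $n=1$, the future limit of $q$ on every
interior orbit is the smallest value of $q$ at any fixed point.
\item[(ii)] There is a model with $n=2$, two potential terms and one axion that
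has an accelerating fixed point with $q=-1/12$, while $q\to3/50$ on all its
expanding solutions.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) If $\mu_*=0$, all fixed points have $q=2$, and Theorem~\ref{Tfuture}(iii)
applies. Otherwise we must show that $W_J\leq W_*$ for a scaling fixed point
$z_\theta$ with support $J$. Recall that $\ell_i(u_J)=W_J$ for $i\in J$ and
$\ell_i(u_*)\leq W_*$ for all $i$.

If $J$ contains a fluid $i$, then $\ell_i$ is constant, and the claim follows. If
$J$ only contains potential terms, then $\kappa_J=3\geq\kappa_*$, so
$W_J=\mu_J^2/\kappa_J\leq\mu_*^2/\kappa_*=W_*$. Finally, let $n=1$ and let $J$
contain an axion $j$. Then $b_ju_J=-W_J<0$, while
$\sum\theta_ib_iu_J=\kappa_Ju_J^2\geq0$. The affine functions $\ell_i$, $i\in J$,
therefore include slopes of both signs. They all equal $W_J$ at $u_J$, so one of
them is at least $W_J$ at $u_*$.

(ii) Take $\gamma_1=\gamma_2=0$, $\gamma_3=2$ and
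\[
\lambda_1=\left(\tfrac75,\tfrac25\right),\qquad
\lambda_2=\left(\tfrac{11}6,-1\right),\qquad
\lambda_3=\left(-\tfrac{25}6,5\right).
\]
From $\ip{A_i}{A_j}=\kappa_i\kappa_j-\frac32\lambda_i\cdot\lambda_j$ we find
\[
\ip{A_2}{A_1}=\ip{A_3}{A_1}=\tfrac{23}4<\tfrac{291}{50}=\ip{A_1}{A_1}.
\]
Lemma~\ref{Lmax} gives $A_*=A_1$, both with the axion and without it. By
Theorem~\ref{Tfuture}, $q\to2-\frac{97}{50}=\frac3{50}$ on every expanding
solution. On the other hand,
$A=\frac56A_2+\frac16A_3=\frac52\,(1,\frac1{\sqrt6},0)$ satisfies
\[
\ip{A_2}A=\ip{A_3}A=\ip AA=\tfrac{125}{24}.
\]
So $A=A_{\{2,3\}}$, and $\Sigma=(\frac1{\sqrt6},0)$,
$\Omega=(0,\frac{25}{36},\frac5{36})$ is a fixed point with $W=\frac{25}{12}$,
that is, $q=-\frac1{12}$.
\end{proof}

Since $\ip{A_1}A=\frac{23}4>\frac{125}{24}$, Theorem~\ref{Tpast}(ii) shows that
exactly one interior orbit originates from this accelerating point. The point
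thus describes the past of an actual solution of the full model, but the future
of none.

\subsection{A Dulac function in any dimension}

The Dulac function of~\cite{alu}, found there by an ansatz, also comes from a
timelike vector. Eliminate $\Omega_m$ by the constraint, and let $f$ be the
resulting vector field. The divergence of~\eqref{sys} in $\mathbb{R}^{n+m}$ is
$-(n+2)W+2\sum(\ell_i-W)$. The constraint function
$Z=1-|\Sigma|^2-\sum\Omega_i$ obeys $Z'=-2WZ$, and hence
$\nabla\cdot f=-nW+2\sum(\ell_i-W)$. For any probability vector $\theta$, with
$A=\sum\theta_iA_i$, it follows that
\begin{equation}
\nabla\cdot(\varrho f)=-n\,\ip{A}{(1,\Sigma)}\,\varrho,\qquad
\varrho=\prod_i\Omega_i^{-1-n\theta_i/2}.
\end{equation}
This is negative throughout the interior whenever $A$ is timelike. The choice
$n=1$, $A=A_{\rm pf}$ gives the function $\Omega_V^{-1}\Omega_{\rm pf}^{-3/2}$
of~\cite{alu}.

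\medskip

To summarize, the late-time state of any model of the form~\eqref{rho} is found
by maximizing one quadratic form over one polytope, and a candidate can be
verified by the $m$ inequalities~\eqref{kkt}. Two problems are left open.
Positivity of the sources is essential in~\eqref{Lprime}, so negative potential
terms and positive spatial curvature are not covered. Also, when the hypotheses
of Theorem~\ref{Tpast}(iii) fail, we have not described the possible
oscillations toward the past beyond the averaged statement in
Theorem~\ref{Tpast}(i).

\end{document}
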